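\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\ao}{a_\circ}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\tz}{\tilde\zeta}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypo}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Quantitative nonlinear homogenization:\\ a short proof of the two-scale expansion estimate}
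\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For random monotone operators with $p$-growth, Clozeau and Gloria proved that the two-scale
expansion is as accurate as in the linear theory. Their argument rests on quenched, weighted and
annealed Meyers estimates for a linearized operator with unbounded coefficients. We give a much
shorter proof. Moments of the nonlinear correctors are obtained first, with no information on the
linearized operator beyond its energy estimate. One weighted energy estimate then gives the optimal
bounds on corrector differences. The proof works for all $p\ge2$ in all dimensions, whereas
$p<\frac{2(d-1)}{d-3}$ was previously needed for $d\ge4$. Like the original one, it requires the
nonlinearity to have locally bounded second derivatives. For the particular map
$A(x)(1+|\xi|^{p-2})\xi$ this leaves out $2<p<3$.
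\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Monotone operators and the two-scale expansion}

A nonlinear composite conductor with a microstructure of size $\e$ is modeled by
\begin{equation}\label{e.eps}
-\nabla\cdot a(\tfrac x\e,\nabla u_\e)=\nabla\cdot f\quad\text{in }\R^d,
\end{equation}
where $a(x,\cdot)$ is a monotone map that grows like $|\xi|^{p-1}$. If $a$ is stationary and ergodic,
the qualitative theory \cite{DM,JKO} replaces \eqref{e.eps}, as $\e\downarrow0$, by a deterministic
equation
\begin{equation}\label{e.hom}
-\nabla\cdot\bar a(\nabla\bar u)=\nabla\cdot f .
\end{equation}
The field $\nabla u_\e$ oscillates at scale $\e$ and converges only weakly. The two-scale expansion
restores the oscillations by attaching a corrector to each local value of $\nabla\bar u$. This
article is about the error in that approximation.

\subsection{Known quantitative results}

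For linear equations, optimal estimates have been reached through functional inequalities
\cite{NS,GO,GNOreg,GNOquant} and through renormalization \cite{AS,AKM}. Nonlinear equations with
$p=2$ were studied in \cite{AS,AFK}, and Fischer and Neukamm \cite{FN} obtained the optimal rates.
In that case the operator linearized at a corrector is uniformly elliptic.

For $p>2$ its coefficients are unbounded, and their moments are not known in advance. Clozeau and
Gloria \cite{CG} overcame this difficulty as follows. They prove a large-scale Meyers estimate from
the energy bound alone, which is what restricts $p$ in high dimensions. They upgrade it to a weighted
Meyers estimate and use the latter to bound the correctors. They then derive an annealed Meyers
estimate in the spirit of \cite{DO,JO}. Finally they run four sensitivity computations, for the
nonlinear and linearized correctors and for their flux correctors. A scheme of the same kind has
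since been used for degenerate linear equations \cite{GQ}.

\subsection{Simplifications}

Our proof differs in three respects.
\begin{itemize}
\item \emph{The correctors are bounded first.} The sensitivity of an average of $\nabla\phi_\xi$ is
described by a kernel whose two marginals are controlled by the energy estimate. Schur's test and
stationarity then give the central limit scaling in the $2q$-th moment, up to a factor
$R^{d/(2q)}$. Hole-filling for the \emph{nonlinear} equation absorbs this loss for large $q$. The
linearized coefficients thus have all moments before any regularity theory is developed for them,
and no restriction on $p$ arises.
\item \emph{One inequality replaces the three Meyers estimates.} It is a pathwise energy estimate
with a stationary weight, and it follows from Caccioppoli's inequality and a Whitney covering.
\item \emph{Flux correctors need no sensitivity calculus.} We estimate averages of the flux and
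integrate them against the Newtonian kernel.
\end{itemize}

Several ingredients are borrowed. Marahrens and Otto \cite{MO} combined the energy estimate in both
variables with stationarity to bound point values for linear equations; see also \cite{BMN,BO}. The
closest precursor of Section~\ref{sec:NL} is the work of Bella and Otto \cite{BO} on linear systems,
which also uses hole-filling together with finitely many linear functionals. Buckling on the level
sets of a minimal radius is taken from \cite{GNOreg,FN,CG}. Random ellipticity radii appear in
\cite{AD,CG}, and with the exponent $d+1$ used below in \cite{GQ}. The covering argument belongs to
the family of \cite{CP,Shen}, and powers of maximal functions as weights go back to \cite{CR}. The
last section adapts the two-scale computation of \cite{FN,CG}. No result of \cite{CG} is used.

\section{Main results}

\subsection{Assumptions}

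Let $d\ge1$ and write $\jb\zeta:=(1+|\zeta|^2)^{1/2}$.

\begin{hypo}\label{hypo}
Let $p\ge2$ and $0<\lambda\le1$. We assume that
\[
a(x,\zeta)=A(x)\ao(\zeta),\qquad A=\chi*b(G).
\]
Here $G$ is a centered stationary Gaussian field with continuous and integrable covariance $\calC$,
the kernel $\chi\ge0$ is smooth and compactly supported with $\int\chi=1$, and
$b:\R\to\R^{d\times d}$ is Lipschitz with $|b|\le1$ (no symmetry is assumed). The map
$\ao:\R^d\to\R^d$ is $C^1$, vanishes at $0$, and satisfies for all $t,\zeta,v$
\begin{equation}\label{e.ell}
v\cdot b(t)D\ao(\zeta)v\ge\lambda\jb\zeta^{p-2}|v|^2,\qquad
|D\ao(\zeta)|\le\lambda^{-1}\jb\zeta^{p-2}.
\end{equation}
Moreover $D\ao$ is locally Lipschitz, and almost everywhere
\begin{equation}\label{e.D2}
|D^2\ao(\zeta)|\le\lambda^{-1}\jb\zeta^{p-2}.
\end{equation}
\end{hypo}

In \cite{CG} the nonlinearity is $\ao(\zeta)=(1+|\zeta|^{p-2})\zeta$. Condition \eqref{e.ell} is the
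differential form of the strong monotonicity and non-degeneracy required there.\footnote{For $p>2$
this is a genuine assumption. It holds if $b$ is scalar and bounded below, but can fail for strongly
anisotropic elliptic matrices. Imposing the bounds on $b$ rather than on $A$ costs nothing: unless
$G=0$, its law has full support in $L^2$ of any ball, so $A(0)$ comes arbitrarily close to each
$b(t)$ with positive probability.} Condition \eqref{e.D2} holds for this map if $p=2$ or $p\ge3$, and
for $\ao(\zeta)=\jb\zeta^{p-2}\zeta$ whenever $p\ge2$. Integrating \eqref{e.ell} gives
\begin{equation}\label{e.mon}
\begin{split}
(a(x,\zeta)-a(x,\zeta'))\cdot(\zeta-\zeta')&\gtrsim|\zeta-\zeta'|^2+|\zeta-\zeta'|^p,\\
|a(x,\zeta)-a(x,\zeta')|&\lesssim(\jb\zeta+\jb{\zeta'})^{p-2}|\zeta-\zeta'|.
\end{split}
\end{equation}

We recall the definition of the correctors \cite[Chapter~15]{JKO}. For $\xi\in\R^d$ there is a unique
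random function $\phi_\xi$ such that $\int_{B_1}\phi_\xi=0$, the gradient $\nabla\phi_\xi$ is
stationary, centered and $p$-integrable, and
\begin{equation}\label{e.cor}
\nabla\cdot J_\xi=0,\qquad\text{where}\quad
\zeta_\xi:=\xi+\nabla\phi_\xi,\quad J_\xi:=a(\cdot,\zeta_\xi).
\end{equation}
The homogenized map is $\bar a(\xi):=\E[J_\xi]$.

\subsection{Quantitative two-scale expansion}

For $\delta>0$, let $(\eta_k)_{k\in\delta\Z^d}$ be a partition of unity such that $\eta_k\ge0$ is
supported in $Q_{2\delta}(k):=k+[-2\delta,2\delta)^d$, with $|\nabla\eta_k|\lesssim\delta^{-1}$ and
$\int\eta_k\gtrsim\delta^d$. As in \cite{DD,CG}, set
\[
\bar u^{2s}_{\e,\delta}:=\bar u+\e\sum_k\eta_k\,\phi_{\xi_k}(\tfrac\cdot\e),\qquad
\xi_k:=\frac{\int\eta_k\nabla\bar u}{\int\eta_k}.
\]
Let $\dot W^{1,p}(\R^d)$ be the space of functions with gradient in $L^p(\R^d)$, modulo constants,
and let
\[
\mu_1(z):=1+\sqrt{|z|},\qquad\mu_2(z):=\log^{1/2}(2+|z|),\qquad\mu_d(z):=1\quad\text{for }d\ge3.
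\]

\begin{theorem}\label{th:2s}
Assume Hypothesis~\ref{hypo}. Let $f\in L^p(\R^d)^d$, and let $\bar u\in\dot W^{1,p}(\R^d)$ be a weak
solution of \eqref{e.hom} with $\nabla\bar u\in L^\infty$ and $\mu_d\nabla^2\bar u\in L^2$. For every
$\e>0$, almost surely, \eqref{e.eps} has exactly one weak solution $u_\e\in\dot W^{1,p}(\R^d)$ such
that $\nabla u_\e-\nabla\bar u^{2s}_{\e,\e}\in L^2$, and
\[
\|\nabla u_\e-\nabla\bar u^{2s}_{\e,\e}\|_{L^2(\R^d)}\le C_{\e,\bar u}\,\e\mu_d(\tfrac1\e),
\qquad\E\big[\exp(c\,C_{\e,\bar u}^\alpha)\big]\le2 .
\]
The exponent $\alpha>0$ depends on the data of Hypothesis~\ref{hypo} and on
$\|\nabla\bar u\|_{L^\infty}$. The constant $c>0$ depends in addition on
$\|\mu_d\nabla^2\bar u\|_{L^2}$. Neither depends on $\e$. If $d\le3$ or $p<\frac{2(d-1)}{d-3}$, then
$\alpha$ depends only on $d$, $p$, $\lambda$ and $\|\nabla\bar u\|_{L^\infty}$.
\end{theorem}

We compare this statement with \cite[Theorem~2.2]{CG}.
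\begin{itemize}
\item The norm, the rate, the stochastic integrability and the assumptions on $\bar u$ are the same.
The upper bound on $p$ in dimensions $d\ge4$ is removed.
\item In \cite{CG}, $u_\e$ is introduced as the unique weak solution in $\dot W^{1,p}(\R^d)$. It is
then necessarily the solution above. Our formulation does not presuppose well-posedness in that
space.
\item One case of the statement printed in \cite{CG} is \emph{not} proved here: the map
$(1+|\zeta|^{p-2})\zeta$ with $2<p<3$, which violates \eqref{e.D2}. The proof in \cite{CG} does not
cover it either; see Section~\ref{sec:lim}.
\end{itemize}

\section{Strategy of the proof and limitations}

Throughout, $K\ge1$ is fixed, $|\xi|,|\xi'|\le K$, and $\|\cdot\|_q$ is the norm of $L^q(d\Pp)$. The
constants $C$, those hidden in $\lesssim$, and the finite exponent $\gamma$ may change from line to
line. They depend on $K$ and on the data of Hypothesis~\ref{hypo}, but never on $q$, $\xi$, $\e$ or
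the period $L$ introduced below.

\subsection{Corrector estimates}

Theorem~\ref{th:2s} is deduced in Section~\ref{sec:2s} from the next result. The divergence of a
matrix field is $(\nabla\cdot\sigma)_i=\sum_j\partial_j\sigma_{ij}$.

\begin{theorem}\label{th:cor}
Under Hypothesis~\ref{hypo} there are skew-symmetric random matrix fields $\sigma_\xi$ with
$\nabla\cdot\sigma_\xi=J_\xi-\bar a(\xi)$ such that, for all $x\in\R^d$ and $q\ge1$,
\begin{align}
\|(\zeta_\xi-\zeta_{\xi'},J_\xi-J_{\xi'})(x)\|_q&\lesssim q^\gamma|\xi-\xi'|,\label{e.cor1}\\
\|(\phi_\xi-\phi_{\xi'},\sigma_\xi-\sigma_{\xi'})(x)\|_q&\lesssim q^\gamma|\xi-\xi'|\,\mu_d(x).
\label{e.cor2}
\end{align}
If $d\le3$ or $p<\frac{2(d-1)}{d-3}$, then $\gamma$ depends only on $d,p,\lambda,K$.
\end{theorem}

We prove this for a periodized ensemble, uniformly in the period. Section~\ref{sec:NL} bounds the
moments of $\zeta_\xi$. Section~\ref{sec:W} establishes the weighted energy estimate.
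Section~\ref{sec:L} applies it to the derivative of $\zeta_\xi$ in $\xi$, reusing the buckling lemma
of Section~\ref{sec:NL}.

\subsection{Periodized setting and classical tools}\label{sec:setting}

Let $L$ be a large power of $2$ and $\T:=\R^d/L\Z^d$. Appendix~\ref{app:per} constructs a stationary
$L$-periodic approximation $a_L$ of $a$, of the same form and with the same bounds, in which $b$ and
$\ao$ are smooth and $G$ is a Gaussian trigonometric polynomial. Up to the end of
Section~\ref{sec:Lper} we work with $a_L$, drop the indices $L$ and $\xi$, and let $\phi$ be the
periodic solution of \eqref{e.cor}. Periodic functions are also viewed as functions on $\R^d$.

We call a random variable $Y$ \emph{tame} if $\|Y\|_q\lesssim q^\gamma$ for all $q\ge1$; it is enough
to check this for large $q$. A stationary field $Y$ is tame if $\sup_{B_1}|Y|$ is. Sums, products and
positive powers of tame quantities are tame. Expanding the exponential shows that a tame variable
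satisfies $\E[\exp(c|Y|^{1/\gamma})]\le2$ for some $c>0$.

Besides textbook material, we use two classical results.

\medskip\noindent\emph{Interior regularity} \cite{DiB,Tol}, see also \cite{KM}. If \eqref{e.ell} holds
and $A$ is Lipschitz, then weak solutions of $\nabla\cdot a(\cdot,\nabla u)=0$ in $B_2$ satisfy, for
some $\alpha_0=\alpha_0(d,p,\lambda)\in(0,1)$,
\begin{equation}\label{e.reg}
\|\nabla u\|_{C^{\alpha_0}(B_1)}\lesssim\Big(\int_{B_2}\jb{\nabla u}^p\Big)^{1/p}.
\end{equation}
By \eqref{e.reg}, Schauder theory and the implicit function theorem in $C^{1,\alpha_0}(\T)$, the
periodic corrector depends smoothly on $(A,\xi)$.

\medskip\noindent\emph{Gaussian concentration} (\cite{Pisier}, see Appendix~\ref{app:per}). Let
$\partial_y$ denote the derivative with respect to $A$ in the direction
$\partial_yA:=\chi(\cdot-y)b'(G(y))$. For bounded smooth functionals $F$ of $A$ and $q\ge1$,
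\begin{equation}\label{e.SG}
\|F-\E[F]\|_{2q}^2\lesssim q\,\Big\|\int_\T|\partial_yF|^2dy\Big\|_q .
\end{equation}

Set $\ba:=A\,D\ao(\zeta)$ and $\omega:=\jb\zeta^{p-2}\ge1$, so that $v\cdot\ba v\gtrsim\omega|v|^2$ and
$|\ba|\lesssim\omega$. For a periodic vector field $g$, let $Tg:=\nabla v$, where $v$ is the periodic
solution of $-\nabla\cdot\ba\nabla v=\nabla\cdot g$. The adjoint $T^*$ of $T$ in $L^2(\T)$ is defined
in the same way from the transpose $\ba^*$. The energy estimates read
\begin{equation}\label{e.energy}
\fint_\T\jb\zeta^p\lesssim1,\qquad
\int_\T\omega\big(|Tg|^2+|T^*g|^2\big)\lesssim\int_\T\omega^{-1}|g|^2 .
\end{equation}
Differentiating \eqref{e.cor} yields
\begin{equation}\label{e.dzeta}
\partial_y\zeta=TP_y,\qquad P_y:=\partial_yA\,\ao(\zeta),\qquad
|P_y|\lesssim\chi(\cdot-y)\jb\zeta^{p-1}.
\end{equation}
Finally, stationarity gives $\E[\nabla\phi]=\E[\fint_\T\nabla\phi]=0$.

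\subsection{Limitations}\label{sec:lim}

For $\ao(\zeta)=(1+|\zeta|^{p-2})\zeta$ and $2<p<3$, the second derivative behaves like
$|\zeta|^{p-3}$ at the origin. The sensitivity of $\ba$ is then singular at the critical points of
$x\mapsto\xi\cdot x+\phi_\xi(x)$, and we do not know how to control it. The same obstruction is
present in \cite{CG}: twice differentiability is listed as a requirement in Section~3.3.2 of that
paper, and the bound \eqref{e.D2} is used in its Section~6.2. (For this map, the property
$\bar a\in C^{1,1}_{\rm loc}$ stated in \cite[Corollary~3.2]{CG} already fails when $A$ is the
identity.) We use \eqref{e.D2} only in Section~\ref{sec:Lper}. Without it, our argument still gives
the optimal bounds on the correctors themselves, see Remark~\ref{rem:C1}, but not on their
differences.

\section{Control of correctors}\label{sec:NL}

\begin{proposition}\label{prop:NL}
The random variable $\|\zeta\|_{C^{\alpha_0}(B_2)}$ is tame.
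\end{proposition}

The proof combines a buckling lemma, which we state so that it also applies to the linearized
equation, with a sensitivity estimate.

\subsection{Caccioppoli's inequality and buckling}

Let $s\ge2$ and $m:=s(1+\frac1d)$, so that $W^{1,s}$ of a ball embeds compactly in $L^m$. We say that
$(u,\calE,h)$ satisfies \emph{Caccioppoli's inequality} on a ball $D$ of radius $R$ if
$\calE\ge|\nabla u|^s$, $h\ge0$, and
\begin{equation}\label{e.Cac}
\fint_D\calE\le C_0\inf_{c\in\R}\Big(\fint_{2D}\Big|\frac{u-c}R\Big|^m\Big)^{s/m}+C_0\fint_{2D}h .
\end{equation}
If $D=B_R(x)$ and $g$ is a function on $B_2$, we write $g_D:=R^{-d}g(\frac{\cdot-x}R)$.

\begin{lemma}\label{lem:Cac}
For every $\theta>0$ there are $C,\kappa>0$ and finitely many $g_j\in C_c^\infty(B_2)^d$, depending
only on $d,s,C_0,\theta$, such that \eqref{e.Cac} implies
\begin{align}
\fint_D\calE&\le\theta\fint_{2D}\calE+\max_j\Big|\int g_{j,D}\cdot\nabla u\Big|^s+C_0\fint_{2D}h,
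\label{e.Ca}\\
\int_D\calE&\le\theta\int_{2D}\calE+C\int_{2D\setminus S}\calE+C\int_{2D}h
\qquad\text{for all sets $S$ with }|S\cap2D|\le\kappa|2D|.\label{e.Cb}
\end{align}
\end{lemma}

\begin{proof}
By scaling, let $D=B_1$. For every $\theta>0$ there are finitely many $g_j$ such that all
$u\in W^{1,s}(B_2)$ satisfy
\begin{equation}\label{e.Ehr}
\inf_c\Big(\fint_{B_2}|u-c|^m\Big)^{s/m}
\le\theta\fint_{B_2}|\nabla u|^s+\max_j\Big|\int g_j\cdot\nabla u\Big|^s.
\end{equation}
Otherwise, take a sequence $(g_j)$ of test fields that is dense in $L^2$. We find $u_N$ with zero
average and $\fint|u_N|^m=1$, bounded in $W^{1,s}$, such that $|\int g_j\cdot\nabla u_N|\le1$ for
$j\le N$. By Rellich's theorem a subsequence converges to a nonconstant $u$ with
$|\int g\cdot\nabla u|\le1$ for all $g\in L^2$, which is absurd.

Inserting \eqref{e.Ehr} into \eqref{e.Cac}, and adjusting $\theta$ and the $g_j$, gives \eqref{e.Ca}.
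By H\"older's inequality on $S$ and on its complement,
\[
\Big|\int g_j\cdot\nabla u\Big|^s\le C\Big(\fint_{B_2}|\nabla u|\Big)^s
\le C\kappa^{s-1}\fint_{B_2}\calE+C\fint_{B_2}\calE\one_{S^c}.
\]
For $C\kappa^{s-1}\le\theta$ this turns \eqref{e.Ca} into \eqref{e.Cb}, since $|D|\le\frac12|2D|$.
\end{proof}

\begin{lemma}[Buckling]\label{lem:buck}
Let $u=\xi\cdot x+\psi$, where $\psi$ is random and periodic. Let $\calE$ be random and periodic with
$\fint_\T\calE\lesssim1$ almost surely, and let $\rho\ge2$ and $Y\ge1$ be tame random variables.
Assume that:
\begin{itemize}
\item[(i)] $(u,\calE,1)$ satisfies \eqref{e.Cac} on $B_R$, with $C_0\lesssim1$, whenever
$\rho\le R\le L/2$;
\item[(ii)] for all large $q$, all $1\le R\le L$ and all deterministic $g$ with
$|g|\le R^{-d}\one_{B_{2R}}$,
\[
\Big\|\int g\cdot\nabla\psi\Big\|_{2q}^2\lesssim qR^{-d+d/q}\Big\|Y\int_{B_2}\calE\Big\|_q.
\]
\end{itemize}
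Then $\int_{B_2}\calE$ is tame.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:Cac} with $\theta=\frac12$. Call a dyadic $R\in[1,L/2]$ \emph{bad} if
$\max_j|\int g_{j,B_R}\cdot\nabla\psi|>1$. Let $r$ be the smallest dyadic number that is at least
$\rho$ and exceeds every bad scale. Set $I(R):=\int_{B_R}\calE$.

\step1 Proof that, for some $\beta\in(0,\frac12]$ depending only on $d,s,C_0$,
\begin{equation}\label{e.hf}
I(R)\lesssim R^d\quad\text{for }R\ge r,\qquad\text{and}\qquad I(2)\lesssim\rho^\beta r^{d-\beta}.
\end{equation}
For $R\ge L$, periodicity gives $I(R)\lesssim R^d$. For dyadic $R\in[r,L/2]$, \eqref{e.Ca} gives
$\fint_{B_R}\calE\le\frac12\fint_{B_{2R}}\calE+C$. The first claim follows by downward induction.

Next use \eqref{e.Cb} with $D=B_{R/2}$ and $S=B_{\ell R}$, where $\ell:=\min(\kappa^{1/d},\frac12)$.
For $2\rho\le R\le L$ it yields $I(\ell R)\le\frac12I(R)+C(I(R)-I(\ell R))+CR^d$. Filling the hole,
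we get $\tau<1$ such that
\[
I(\ell R)\le\tau I(R)+CR^d .
\]
Choose $\beta\le\frac12$ with $\tau\le\ell^\beta$. Start from $R=\min(r,L)$ and iterate as long as
$\ell^kR\ge2\rho$. At the last such $k$ we have
$I(2)\le I(\ell^kR)\lesssim\ell^{\beta k}R^d\lesssim\rho^\beta R^{d-\beta}$. If $R<2\rho$ from the
outset, the same bound follows from $I(2)\le I(R)\lesssim R^d$.

\step2 Moments of $r$.

\noindent Let $n:=d-\beta/2$. By \eqref{e.hf} and Young's inequality, $YI(2)\lesssim r^n+Y'$ with $Y'$
tame. The number $M:=\E[(r^n+Y')^q]$ is finite because $r\le\max(2\rho,L)$. By (ii) and Markov's
inequality,
\[
\Pp[R\text{ is bad}]\le(Cq)^qR^{d-dq}M .
\]
Either $r<2\rho$ or $r/2$ is bad. Hence, for any $R_0\ge1$,
\[
M\le C^q\,\E\big[Y'^q+\rho^{nq}\big]+C^qR_0^{nq}
+M\,(Cq)^q\sum_{R>R_0\text{ dyadic}}R^{d-\beta q/2}.
\]
Take $q\ge4d/\beta$ and $R_0=(C'q)^{4/\beta}$ with $C'$ large. The last term is then at most $M/2$, so
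that $M^{1/q}\lesssim q^\gamma$. Thus $r$ is tame, and so is $I(2)$. The resulting exponent $\gamma$
depends only on $d$, on $\beta$, and on the exponents of $\rho$ and $Y$.
\end{proof}

\subsection{A sensitivity estimate from the energy}

\begin{lemma}\label{lem:Schur}
Let $\Phi:\R^d\to\R$ be smooth and $1$-Lipschitz, let $1\le R\le4L$, and let $g$ be deterministic
with $|g|\le R^{-d}\one_{B_{2R}}$. Then for all $q\ge1$,
\[
\Big\|\int g\,\big(\Phi(\zeta)-\E[\Phi(\zeta)]\big)\Big\|_{2q}^2
\lesssim qR^{-d+d/q}\Big\|\int_{B_2}\jb\zeta^p\Big\|_q .
\]
\end{lemma}

\begin{proof}
Replace $g$ by its periodization, for which $\|g\|_{L^1(\T)}\lesssim1$ and
$\|g\|_{L^2(\T)}^2\lesssim R^{-d}$. We consider all translates of the functional at once, and set
\[
F_x:=\int_\T g(\cdot-x)\Phi(\zeta),\qquad W(y):=\int_\T\chi(\cdot-y)\jb\zeta^p,\qquad
k(x,y):=\frac{|\partial_yF_x|^2}{W(y)} .
\]
By \eqref{e.dzeta},
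\[
\partial_yF_x=\int_\T g(\cdot-x)\,D\Phi(\zeta)\cdot TP_y=\int_\T v_x\cdot P_y,\qquad
v_x:=T^*\big(g(\cdot-x)D\Phi(\zeta)\big).
\]
The first expression is a convolution in $x$. Young's inequality and \eqref{e.energy} give
\[
\int_\T|\partial_yF_x|^2dx\lesssim\int_\T|TP_y|^2\lesssim\int_\T\omega^{-1}|P_y|^2\lesssim W(y).
\]
In the second expression, the identity $\jb\zeta^{p-1}=\jb\zeta^{p/2}\omega^{1/2}$ and the
Cauchy--Schwarz inequality give $k(x,y)\lesssim\int_\T\chi(\cdot-y)\omega|v_x|^2$. We integrate this
in $y$ and use \eqref{e.energy} again. Altogether,
\[
\sup_y\int_\T k(x,y)\,dx\lesssim1,\qquad\sup_x\int_\T k(x,y)\,dy\lesssim R^{-d}.
\]
By H\"older's inequality in $y$, followed by Fubini's theorem,
\[
\fint_\T\Big(\int_\T|\partial_yF_x|^2dy\Big)^qdx
\le(CR^{-d})^{q-1}\fint_\T\int_\T k(x,y)W(y)^q\,dy\,dx
\le C^qR^{-d(q-1)}\fint_\T W^q .
\]
Take expectations. By stationarity this reads
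$\|\int_\T|\partial_yF_0|^2dy\|_q\lesssim R^{-d+d/q}\|W(0)\|_q$. Covering the support of $\chi$ by
balls shows that $\|W(0)\|_q\lesssim\|\int_{B_2}\jb\zeta^p\|_q$, and \eqref{e.SG} concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:NL}]
Let $u=\xi\cdot x+\phi$, $\calE=\jb\zeta^p$ and $s=p$. Testing \eqref{e.cor} with $\eta^p(u-c)$, for a
cut-off $\eta$, shows that $(u,\calE,1)$ satisfies \eqref{e.Cac} on every ball, with
$C_0=C_0(d,p,\lambda)$. Lemma~\ref{lem:Schur}, applied to the coordinate functions, gives assumption
(ii) of Lemma~\ref{lem:buck} with $Y=1$. That lemma, with $\rho=2$, shows that $\int_{B_2}\jb\zeta^p$
is tame. We conclude by \eqref{e.reg} and stationarity.
\end{proof}

\section{Perturbative regularity for the linearized operator}\label{sec:W}

Set $\Lambda:=4^d(1+\E[\omega^{d+1}])$, which is $\lesssim1$ by Proposition~\ref{prop:NL}. An open ball
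of radius at least $1$ is called \emph{good} if every ball $D$ of radius at most $L$ that contains it
satisfies $\fint_D\omega^{d+1}\le\Lambda$. A ball that contains a good ball is good, and balls of
radius larger than $L$ are good. Therefore
\[
\rho(x):=1+\inf\{R\ge1:B_R(x)\text{ is good}\}
\]
is a stationary $1$-Lipschitz field with values in $[2,L+1]$, and $B_R(x)$ is good for $R\ge\rho(x)$.
The two results of this section are the following.

\begin{lemma}\label{lem:rho}
The field $\rho$ is tame.
\end{lemma}

\begin{proposition}[Weighted energy estimate]\label{prop:W}
There is $q_0\lesssim1$ such that the following holds. For every stationary, periodic and almost surely
bounded field $V\ge0$ there is another such field $\hat V$ for which, almost surely,
\begin{equation}\label{e.W}
\int_\T V|T^*g|^2\lesssim\int_\T\hat V|g|^2\qquad\text{for all }g\in L^2(\T)^d,
\end{equation}
and
\begin{equation}\label{e.Wmom}
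\big\|\sup_{B_1}\hat V\big\|_q\lesssim\big\|\sup_{B_1}\rho^dV\big\|_q\qquad\text{for all }q\ge q_0.
\end{equation}
In particular, $\hat V$ is tame if $V$ is.
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:rho}]
Say that a dyadic $R\in[1,4L]$ \emph{fails} if $\fint_{B_R}\omega^{d+1}>1+\E[\omega^{d+1}]$. A ball of
radius $R'$ containing the origin lies in $B_R$ for some dyadic $R\in[2R',4R')$. Hence $B_r$, $r\ge1$,
is good as soon as no scale $R\ge r$ fails.

Let $t:=(p-2)(d+1)$ and $c:=\frac1{4(t+1)}$. Choose a smooth function $0\le\Phi\le\jb\cdot^t$ that
equals $\jb\cdot^t$ on the ball of radius $R^c$ and has Lipschitz constant $\lesssim R^{1/4}$. If $R$
fails, then
\[
\sup_{B_R}|\zeta|>R^c\qquad\text{or}\qquad\fint_{B_R}\Phi(\zeta)-\E[\Phi(\zeta)]>1 .
\]
We treat the first event by a union bound and Proposition~\ref{prop:NL}, and the second by
Lemma~\ref{lem:Schur} and Proposition~\ref{prop:NL}. For large $q$ this gives
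\[
\Pp[R\text{ fails}]\le R^d(Cq^\gamma R^{-c})^q+\big(Cq^\gamma R^{\frac12-\frac{3d}4}\big)^q
\le(Cq^\gamma R^{-c/2})^q .
\]
Summing over dyadic $R$ yields $\E[\rho(0)^{cq/4}]\le(Cq^\gamma)^q$.
\end{proof}

Good balls are those on which Caccioppoli's inequality holds with a deterministic constant. Let
$-\nabla\cdot\ba\nabla v=\nabla\cdot g$, or the same with $\ba^*$, and let $D$ be a good ball of radius
$R\le L/2$. Testing with $\eta^2(v-c)$ and using H\"older's inequality, we find
\begin{equation}\label{e.CacL}
\fint_D\omega|\nabla v|^2\lesssim\fint_{2D}\omega\Big|\frac{v-c}R\Big|^2+\fint_{2D}|g|^2
\le\Lambda^{\frac1{d+1}}\Big(\fint_{2D}\Big|\frac{v-c}R\Big|^{2+\frac2d}\Big)^{\frac d{d+1}}
+\fint_{2D}|g|^2 .
\end{equation}
This is \eqref{e.Cac} for $(v,\omega|\nabla v|^2,|g|^2)$ with $s=2$.

\begin{proof}[Proof of Proposition~\ref{prop:W}]
Let $\calE:=\omega|T^*g|^2$ and $h:=|g|^2$. For a bounded periodic function $U\ge0$, define
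\[
M_*U(x):=\sup\Big\{\fint_DU:D\ni x\text{ is good}\Big\},\qquad S_t:=\{M_*U>t\}.
\]
The sets $S_t$ are open and periodic, and integrals over them are taken over one period.

\step1 Proof that there are deterministic $c,\tau\in(0,1)$ such that, for all $t>0$,
\begin{equation}\label{e.level}
\int_{S_t}\calE\le\tau\int_{S_{ct}}\calE+C\int_{S_{ct}}h .
\end{equation}
If $S_{ct}=\R^d$, this follows from \eqref{e.energy}. Otherwise, decompose $S_{ct}$ into its Whitney
cubes, namely the maximal dyadic cubes $Q$ with
$\operatorname{dist}(Q,S_{ct}^c)\ge4d\operatorname{diam}Q$. These have diameter at most $L/4$ and form
a periodic family. Let $D_Q$ be the ball concentric with $Q$ of radius $\operatorname{diam}Q$. The
balls $2D_Q$ lie in $S_{ct}$ and have overlap at most $N=N(d)$. For some $C_d\ge3$, each ball $C_dD_Q$
contains a point $z\notin S_{ct}$. Let $\kappa$ be given by Lemma~\ref{lem:Cac} for
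$\theta=\frac1{2N}$.

Fix a cube $Q$ that meets $S_t$. We claim that, if $c$ is small enough,
\[
D_Q\text{ is good}\qquad\text{and}\qquad|S_t\cap2D_Q|\le\kappa|2D_Q| .
\]
Let $D$ be any good ball that meets $2D_Q$ and satisfies $\fint_DU>t$. Its radius is less than
$\frac14\operatorname{diam}Q$. Indeed, otherwise a dilate of $D$ by a dimensional factor would be a
good ball that contains $z$ and on which $U$ has average larger than $ct$. One of these balls $D$
meets $Q$. It is then contained in $D_Q$, so $D_Q$ and $C_dD_Q$ are good. All these balls lie in
$C_dD_Q$, and they cover $S_t\cap2D_Q$. By Vitali's lemma, and since $z\notin S_{ct}$,
\[
|S_t\cap2D_Q|\le\frac{5^d}t\int_{C_dD_Q}U\le5^dc\,|C_dD_Q| ,
\]
which proves the claim.

By \eqref{e.CacL} we may apply \eqref{e.Cb} on each such $D_Q$ with $S=S_t$. Summing over $Q$ gives
\[
\int_{S_t}\calE\le\frac12\int_{S_{ct}}\calE+C\int_{S_{ct}\setminus S_t}\calE+C\int_{S_{ct}}h .
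\]
Adding $C\int_{S_t}\calE$ to both sides yields \eqref{e.level}.

\step2 Choice of the weight.

\noindent Fix $\beta\in(0,1)$ with $\tau c^{-\beta}<1$. Integrating \eqref{e.level} against
$\beta t^{\beta-1}dt$ and absorbing the first right-hand side term, which is finite, we obtain
\[
\int_\T(M_*U)^\beta\calE\lesssim\int_\T(M_*U)^\beta h .
\]
Take $U(x):=\sup_{B_1(x)}\rho^dV^{1/\beta}$ and $\hat V:=(M_*U)^\beta$. Since $B_{\rho(y)}(y)$ is good,
\[
M_*U(y)\ge\rho(y)^{-d}\fint_{B_1(y)}U\ge V(y)^{1/\beta},
\]
and \eqref{e.W} follows. Good balls have radius at least $1$ and their doubles are good, so
$\sup_{B_1}M_*U\le2^dM_*U(0)$. For $q\ge q_0:=2/\beta$, stationarity and the Hardy--Littlewood
maximal theorem on $\T$ give
\[
\E[\hat V(0)^q]=\E\Big[\fint_\T(M_*U)^{\beta q}\Big]\le C^q\,\E\Big[\fint_\T U^{\beta q}\Big]
\le C^q\,\E\Big[\sup_{B_1}(\rho^dV)^q\Big].
\]
This is \eqref{e.Wmom}.
\end{proof}

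\section{Control of corrector differences: Proof of Theorem~\ref{th:cor}}\label{sec:L}

\subsection{Linearized correctors}\label{sec:Lper}

Let $e$ be a unit vector, and let $\tz=e+\nabla\tilde\phi$ and $\tilde J=\ba\tz$ be the derivatives
of $\zeta_\xi$ and $J_\xi$ with respect to $\xi$ in the direction $e$. Then $\nabla\cdot\ba\tz=0$.
Testing this equation with $\tilde\phi$ gives $\fint_\T\omega|\tz|^2\lesssim\fint_\T\omega\lesssim1$.

\begin{proposition}\label{prop:L}
The fields $\tz$ and $\tilde J$ are tame. For deterministic $g_1,g_2\in L^2(\T)^d$, the random variable
$F:=\int_\T(g_1\cdot\tz+g_2\cdot\tilde J)$ satisfies, for all $q\ge1$,
\[
\|F-\E[F]\|_q\lesssim q^\gamma\|(g_1,g_2)\|_{L^2(\T)} .
\]
\end{proposition}

\begin{proof}
The proof has three steps.

\step1 Proof that, for a tame random variable $Y_0$,
\begin{equation}\label{e.Sch}
\sup_{B_1}|\tz|^2\lesssim Y_0\int_{B_2}|\tz|^2 .
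\end{equation}
Let $\ell:=(1+\|\zeta\|_{C^{\alpha_0}(B_2)})^{-1/\alpha_0}$ and $x_0\in B_1$. On $B_\ell(x_0)$ the field
$\zeta$ oscillates by at most $2$, so that $\omega$ is comparable to $\omega(x_0)$. By \eqref{e.ell} and
\eqref{e.D2}, the coefficient $\ba(x_0+\ell\,\cdot)/\omega(x_0)$ is uniformly elliptic on $B_1$ with
$C^{\alpha_0}$-norm $\lesssim1$. The interior Schauder estimate \cite[Chapter~5]{GM} gives
$|\tz(x_0)|^2\lesssim\fint_{B_\ell(x_0)}|\tz|^2$. We take $Y_0=\ell^{-d}$, which is tame by
Proposition~\ref{prop:NL}.

\step2 Sensitivity of $F$.

\noindent Define the matrix field $H$ by $Hv:=A\,D^2\ao(\zeta)[\tz,v]$, so that
$|H|\lesssim\omega|\tz|$ by \eqref{e.D2}. Differentiating $\nabla\cdot\ba\tz=0$ and using
\eqref{e.dzeta}, we get
\[
\partial_y\tz=T\tilde P_y,\qquad\partial_y\tilde J=\tilde P_y+\ba T\tilde P_y,\qquad
\tilde P_y:=(\partial_y\ba)\tz=\partial_yA\,D\ao(\zeta)\tz+HTP_y .
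\]
With $\Gamma:=g_2+T^*(g_1+\ba^*g_2)$, it follows that
\[
\partial_yF=\int_\T\Gamma\cdot\tilde P_y
=\int_\T\Gamma\cdot\partial_yA\,D\ao(\zeta)\tz+\int_\T T^*(H^*\Gamma)\cdot P_y .
\]
Let $V_0:=\jb\zeta^{2p-2}$, which is tame. Jensen's inequality for the density $\chi(\cdot-y)$,
followed by \eqref{e.W}, gives
\[
\int_\T|\partial_yF|^2dy\lesssim\int_\T\omega^2|\tz|^2|\Gamma|^2+\int_\T V_0|T^*(H^*\Gamma)|^2
\lesssim\int_\T V|\Gamma|^2,\qquad V:=(1+\hat V_0)\,\omega^2|\tz|^2 .
\]
We apply \eqref{e.W} once more, now to $\Gamma$. By \eqref{e.SG}, Minkowski's inequality and
stationarity,
\begin{equation}\label{e.sensL}
\|F-\E[F]\|_{2q}^2\lesssim q\,\|\hat V(0)\|_q\|g_1\|_{L^2(\T)}^2
+q\,\|(V+\omega^2\hat V)(0)\|_q\|g_2\|_{L^2(\T)}^2 .
\end{equation}

\step3 Conclusion.

\noindent Let $\calE:=\omega|\tz|^2$. The fields $\rho$, $\hat V_0$ and $\omega$ are tame. Hence
\eqref{e.Wmom} and \eqref{e.Sch} give $\|\hat V(0)\|_q\lesssim\|Y\int_{B_2}\calE\|_q$ for $q\ge q_0$,
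with $Y$ tame. Since $\E[\nabla\tilde\phi]=0$, estimate \eqref{e.sensL} with $g_2=0$ implies assumption
(ii) of Lemma~\ref{lem:buck} for $u=e\cdot x+\tilde\phi$. Assumption (i) holds by \eqref{e.CacL}, with
$s=2$ and the radius $\rho(0)$. Therefore $\int_{B_2}\calE$ is tame. By \eqref{e.Sch}, so are $\tz$,
$\tilde J$, $V$ and $\hat V$, and \eqref{e.sensL} completes the proof.
\end{proof}

\subsection{Correctors and flux correctors on the whole space}\label{sec:whole}

We return to the original ensemble and prove \eqref{e.cor1} and \eqref{e.cor2}.

\step1 Fields and fluxes.

\noindent Let $X:=(\zeta_\xi-\zeta_{\xi'},J_\xi-J_{\xi'})$. For bounded and compactly supported $g$ we
claim that
\begin{equation}\label{e.X}
\|X(0)\|_q\lesssim q^\gamma|\xi-\xi'|,\qquad
\Big\|\int g\cdot(X-\E[X])\Big\|_q\lesssim q^\gamma|\xi-\xi'|\,\|g\|_{L^2}.
\end{equation}
For the periodized ensemble with $L$ large, this follows by integrating Proposition~\ref{prop:L} along
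the segment $[\xi',\xi]$. Both bounds pass to the limit $L\uparrow\infty$ by Lemma~\ref{lem:limit} and
Fatou's lemma. This proves \eqref{e.cor1}.

\step2 Potentials.

\noindent Let $Z$ be one of the centered fields $\nabla\phi_\xi$ and $J_\xi-\bar a(\xi)$. Since
$\zeta_0=J_0=0$, the case $\xi'=0$ of \eqref{e.X} shows that $g\mapsto\int g\cdot Z$ extends to a
bounded linear map from $(L^1+L^2)(\R^d)$ to $L^q(d\Pp)$. Let $k(y):=y/(|\partial B_1||y|^d)$ be the
gradient of the fundamental solution of $\triangle$, and define
\[
\Psi_{ij}[Z](x):=\int\big(k_j(x-y)-k_j(-y)\big)Z_i(y)\,dy .
\]
The kernel has norm $\lesssim\mu_d(x)$ in $L^1+L^2$. Indeed, it has bounded $L^1$-norm on
$B_1\cup B_1(x)$. Elsewhere it is $O(|y|^{1-d}+|y-x|^{1-d})$ for $|y|\le2|x|$ and $O(|x||y|^{-d})$ for
$|y|>2|x|$, which gives an $L^2$-norm $\lesssim\mu_d(x)$. As $\Psi$ is linear in $Z$, \eqref{e.X}
bounds the $L^q(d\Pp)$-norm of the difference of the potentials for $\xi$ and $\xi'$ at $x$ by
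$Cq^\gamma|\xi-\xi'|\mu_d(x)$.

For a test function $\varphi$ we have
$-\int\partial_l\varphi\,\Psi_{ij}=\int(\partial_j\partial_l\triangle^{-1}\varphi)Z_i$. Let
$\Pi:=\nabla\triangle^{-1}\nabla\cdot$ be the orthogonal projection of $L^2(\R^d)^d$ onto gradients.
For test fields $\varphi$, the previous identity gives
\[
\int\varphi\cdot\nabla\operatorname{tr}\Psi=\int\Pi\varphi\cdot Z,\qquad
\int\varphi\cdot\big(\nabla\cdot(\Psi-\Psi^*)\big)=\int(\varphi-\Pi\varphi)\cdot Z .
\]
Smooth compactly supported gradients are dense in the range of $\Pi$, and smooth compactly supported
solenoidal fields are dense in its kernel. If $Z=J_\xi-\bar a(\xi)$, which is solenoidal, we therefore
have $\int\Pi\varphi\cdot Z=0$. So $\sigma_\xi:=\Psi-\Psi^*$ is skew-symmetric and satisfies
$\nabla\cdot\sigma_\xi=Z$. If $Z=\nabla\phi_\xi$, we have $\int(\varphi-\Pi\varphi)\cdot Z=0$ instead,
so that $\phi_\xi=\operatorname{tr}\Psi-\fint_{B_1}\operatorname{tr}\Psi$. This proves \eqref{e.cor2}.

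\begin{remark}\label{rem:C1}
Suppose that \eqref{e.D2} is dropped. Sections~\ref{sec:NL} and~\ref{sec:W} are unaffected. The
functional $\int_\T(g_1\cdot\zeta+g_2\cdot J)$ has derivative $\int_\T\Gamma\cdot P_y$, with $\Gamma$
as above. By \eqref{e.SG} and Proposition~\ref{prop:W}, its fluctuations are
$\lesssim q^\gamma\|(g_1,g_2)\|_{L^2}$ in $L^q(d\Pp)$. The two steps above then give
\[
\|(\zeta_\xi,J_\xi)(x)\|_q\lesssim q^\gamma,\qquad
\|(\phi_\xi,\sigma_\xi)(x)\|_q\lesssim q^\gamma\mu_d(x).
\]
These bounds therefore hold for $\ao(\zeta)=(1+|\zeta|^{p-2})\zeta$ for all $p\ge2$ and $d\ge1$.
\end{remark}

\subsection{Dependence of the exponent}

It remains to prove the last sentence of Theorem~\ref{th:cor}. The exponents $\gamma$ obtained above
depend only on $d,p,\lambda$, with one exception. In the second use of Lemma~\ref{lem:buck}, the
hole-filling exponent in \eqref{e.hf} depends on $\Lambda$, hence on the ensemble. We replace it when
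$d\le3$ or $p<\frac{2(d-1)}{d-3}$, by arguing on spheres as in \cite{BS}. In this subsection,
constants depend only on $d,p,\lambda,K$.

If $d=1$, then $\tilde J$ is constant, so $\omega|\tz|^2\lesssim1$ and no buckling is needed. Let
$d\ge2$, $u=e\cdot x+\tilde\phi$, and $I(R)=\int_{B_R}\omega|\nabla u|^2$. Let $c_R$ be the average of
$u$ on $\partial B_R$. In our range of $p$, the space $H^1(\partial B_1)$ embeds in $L^p$. Testing the
equation with $u-c_R$ on $B_R$, and then using the H\"older and Poincar\'e--Sobolev inequalities on
$\partial B_R$, we get
\[
I(R)\lesssim\int_{\partial B_R}\omega|\nabla u||u-c_R|
\lesssim R\Big(\fint_{\partial B_R}\jb\zeta^p\Big)^{\frac{p-2}{2p}}I'(R).
\]
The first use of Lemma~\ref{lem:buck} provides a tame radius $r_1$ such that
$\fint_{B_R}\jb\zeta^p\lesssim1$ for $R\ge r_1$, see \eqref{e.hf}. For such $R$, the spherical average
above is $\lesssim1$ for half of the radii in $(R,2R)$. Hence $I(2R)\ge(1+c)I(R)$ for some $c>0$. With
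$\rho(0)$ replaced by $\max(\rho(0),r_1)$, this yields \eqref{e.hf} with an exponent
$\beta=\beta(d,p,\lambda,K)$.

\section{Quantitative two-scale expansion: Proof of Theorem~\ref{th:2s}}\label{sec:2s}

Let $K:=1+\|\nabla\bar u\|_{L^\infty}$ and $\calN:=\|\mu_d\nabla^2\bar u\|_{L^2}$. From now on,
multiplicative constants (but not $\gamma$) may also depend on $\calN$. Set
$\delta_\e:=\e\mu_d(\frac1\e)$, so that $\e\lesssim\delta_\e\lesssim\max(1,\e)$. We compare $u_\e$ with
the expansion at scale $\delta=\delta_\e$, because we can bound the moments of its gradient uniformly
in $x$ and $\e$. Write $w_\delta:=\bar u^{2s}_{\e,\delta}$ and $a_\e:=a(\frac\cdot\e,\cdot)$. Correctors
and fluxes are evaluated at $\frac x\e$ throughout.

\step1 Change of scale in the expansion.

\noindent The weight $\nu(x):=\mu_d(x/\max(1,\e))$ satisfies $1\lesssim\nu\le\mu_d$ and
$\mu_d(\frac x\e)\lesssim\mu_d(\frac1\e)\nu(x)$. It varies by at most a bounded factor on cubes of size
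$\lesssim\delta_\e$. For $\delta\in\{\e,\delta_\e\}$ define
\[
D_\delta(x):=\frac{\delta_\e}\delta\,\nu(x)\sum_{k:\,x\in Q_{2\delta}(k)}|\xi_k-\nabla\bar u(x)| .
\]
Poincar\'e's inequality on the cubes $Q_{2\delta}(k)$ gives $\|D_\delta\|_{L^2}\lesssim\delta_\e\calN$.

Fix $x$ and let $\xi:=\nabla\bar u(x)$. Since $\sum_k\eta_k=1$ and $\sum_k\nabla\eta_k=0$, we have at
the point $x$
\[
\nabla w_\delta-\zeta_\xi=\sum_k\eta_k(\nabla\phi_{\xi_k}-\nabla\phi_\xi)
+\e\sum_k(\phi_{\xi_k}-\phi_\xi)\nabla\eta_k .
\]
Theorem~\ref{th:cor} therefore yields
\begin{equation}\label{e.w}
\|\nabla w_\delta(x)-\zeta_\xi\|_q\lesssim q^\gamma D_\delta(x).
\end{equation}
Using this for both values of $\delta$, and Minkowski's inequality, we obtain for $q\ge2$
\begin{equation}\label{e.ww}
\big\|\,\|\nabla w_\e-\nabla w_{\delta_\e}\|_{L^2}\big\|_q\lesssim q^\gamma\delta_\e .
\end{equation}
In the remaining steps, $\delta=\delta_\e$ and $w:=w_{\delta_\e}$.

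\step2 Proof that
\begin{equation}\label{e.wbd}
\|\nabla w(x)\|_q\lesssim q^\gamma\qquad\text{for almost every }x.
\end{equation}
Choose $l$ with $x\in Q_{2\delta}(l)$ and write
\[
\nabla w=\nabla\bar u+\sum_k\eta_k\nabla\phi_{\xi_k}+\e\sum_k(\phi_{\xi_k}-\phi_{\xi_l})\nabla\eta_k .
\]
By Theorem~\ref{th:cor}, it suffices to show that $\nu(x)|\xi_k-\xi_l|\lesssim1$ whenever
$x\in Q_{2\delta}(k)$. If $d\ge3$ or $|x|\le8\delta$, then $\nu(x)\lesssim1$ and this is clear.
Otherwise let $Q:=x+[-4\delta,4\delta]^d$. The definitions of $\nu$ and $\delta$ give
$\delta^{1-d/2}\nu(x)\lesssim\inf_Q\mu_d$, so that by Poincar\'e's inequality
\[
\nu(x)|\xi_k-\xi_l|\lesssim\nu(x)\,\delta^{1-d/2}\|\nabla^2\bar u\|_{L^2(Q)}\lesssim\calN .
\]
This proves \eqref{e.wbd}. Combined with \eqref{e.w} and $\|\zeta_\xi\|_p\lesssim|\xi|$, it gives
$\|\nabla w(x)\|_p\lesssim|\nabla\bar u(x)|+\min(1,D_\delta(x))$. Hence $\nabla w\in L^p(\R^d)$ almost
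surely.

\step3 Estimate of the residual.

\noindent Define
\[
\mathcal R:=a_\e(\nabla w)-\bar a(\nabla\bar u)
-\e\nabla\cdot\Big(\sum_k\eta_k\sigma_{\xi_k}(\tfrac\cdot\e)\Big).
\]
The last term is divergence-free by skew-symmetry, so \eqref{e.hom} gives
$\nabla\cdot(a_\e(\nabla w)+f)=\nabla\cdot\mathcal R$. At a point $x$, with $\xi=\nabla\bar u(x)$,
\[
\mathcal R=\big(a_\e(\nabla w)-J_\xi\big)
-\sum_k\eta_k\big(J_{\xi_k}-J_\xi-\E[J_{\xi_k}-J_\xi]\big)
-\e\sum_k(\sigma_{\xi_k}-\sigma_\xi)\nabla\eta_k .
\]
The $L^q(d\Pp)$-norm of the first term is $\lesssim q^\gamma D_\delta(x)$ by \eqref{e.mon},
\eqref{e.w}, \eqref{e.wbd} and H\"older's inequality. The two sums obey the same bound by
Theorem~\ref{th:cor}. Thus, for $q\ge2$,
\begin{equation}\label{e.R}
\big\|\,\|\mathcal R\|_{L^2}\big\|_q\lesssim q^\gamma\delta_\e .
\end{equation}

\step4 Conclusion.

\noindent Let $\mathcal X$ be the space of functions with gradient in $L^2\cap L^p$, modulo constants.
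It is reflexive, and test functions are dense in it. Since $\nabla w\in L^p$, \eqref{e.mon} shows that
$z\mapsto-\nabla\cdot(a_\e(\nabla w+\nabla z)-a_\e(\nabla w))$ is continuous, strictly monotone and
coercive from $\mathcal X$ to its dual. By the Browder--Minty theorem there is a unique
$z\in\mathcal X$ with
\[
-\nabla\cdot\big(a_\e(\nabla w+\nabla z)-a_\e(\nabla w)\big)=\nabla\cdot\mathcal R .
\]
This equation says exactly that $u_\e:=w+z$ solves \eqref{e.eps}. By \eqref{e.ww}, a function $u$ lies
in $w+\mathcal X$ if and only if $u\in\dot W^{1,p}$ and $\nabla u-\nabla w_\e\in L^2$. This proves
existence and uniqueness. Testing with $z$ gives
$\|\nabla z\|_{L^2}\lesssim\|\mathcal R\|_{L^2}$. By \eqref{e.ww} and \eqref{e.R},
\[
\big\|\,\|\nabla u_\e-\nabla\bar u^{2s}_{\e,\e}\|_{L^2}\big\|_q\lesssim q^\gamma\,\e\mu_d(\tfrac1\e)
\qquad\text{for all }q\ge2,
\]
which is the theorem with $\alpha=1/\gamma$. \qed

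\appendix

\section{Periodization in law}\label{app:per}

\subsection{Construction}

Write the spectral representation $G(x)=\int e^{ik\cdot x}\,\hat G(dk)$. The spectral density is
integrable and bounded by $(2\pi)^{-d}\|\calC\|_{L^1}$. Let $[k]$ be the point of $\frac{2\pi}L\Z^d$
nearest to $k$, and set
\[
G_L(x):=\int_{|k|\le L}e^{i[k]\cdot x}\,\hat G(dk).
\]
This is a real stationary Gaussian trigonometric polynomial on $\T$. By dominated convergence,
$G_L(x)\to G(x)$ in $L^2(d\Pp)$ for every $x$.

We can write $G_L=\sum_i\sqrt{\lambda_i}\,N_ie_i$, with finitely many independent standard Gaussian
variables $N_i$, functions $e_i$ that are orthonormal in $L^2(\T)$, and
$\lambda_i\le\|\calC\|_{L^1}$. Pisier's inequality \cite[Theorem~2.2]{Pisier} states that
$\|F-\E[F]\|_{2q}\le C\sqrt q\,\|\nabla_NF\|_{2q}$ for $C^1$ functions $F$ of a standard Gaussian
vector $N$, with a universal constant $C$. Since
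$\partial F/\partial N_i=\sqrt{\lambda_i}\int_\T e_i(y)\,\partial_yF\,dy$, Bessel's inequality turns
this into \eqref{e.SG}.

To define $a_L$, we replace $G$ by $G_L$, mollify $b$ and $\ao$ at scale $1/L$, and subtract a
constant from $\ao$ so that it still vanishes at $0$. The bounds \eqref{e.ell} and \eqref{e.D2} persist
with $\lambda$ replaced by a fixed multiple. Moreover
\begin{equation}\label{e.aL}
|a_L(x,\zeta)-a(x,\zeta)|\le\epsilon_L(x)\jb\zeta^{p-1},
\end{equation}
where $\epsilon_L\lesssim1$ and $\epsilon_L(x)\to0$ in probability for every $x$.

\subsection{Convergence of the correctors}

A superscript $L$ now marks the objects associated with $a_L$.

\begin{lemma}\label{lem:limit}
Let $X$ be a finite linear combination of the fields $(\zeta_\xi,J_\xi)$, and let $g$ be bounded and
compactly supported. As $L\uparrow\infty$, we have $\E[X^L]\to\E[X]$, and $X^L(0)\to X(0)$ and
$\int g\cdot X^L\to\int g\cdot X$ in law.
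\end{lemma}

\begin{proof}
Fix $\xi$ and let $\psi:=\phi-\phi^L$. Test $\nabla\cdot(J-J^L)=0$ with $\eta(\psi-c)$, where $\eta$ is
a cut-off for $B_R$ in $B_{2R}$. By \eqref{e.mon} and \eqref{e.aL},
\[
\fint_{B_R}|\nabla\psi|^p\lesssim\inf_c\fint_{B_{2R}}\frac{|\psi-c|}R\,(|J|+|J^L|)
+\fint_{B_{2R}}\epsilon_L\jb{\zeta^L}^{p-1}|\nabla\psi| .
\]
The expectation of the last term tends to $0$ as $L\uparrow\infty$, since $\zeta^L$ is tame. By
H\"older's inequality and \eqref{e.Ehr} with $s=p$, the expectation of the first right-hand side term
is
\[
\lesssim\theta^{1/p}+\sum_j\Big\|\int g_{j,B_R}\cdot(\nabla\phi-\nabla\phi^L)\Big\|_p
\qquad\text{for any }\theta>0.
\]
As $R\uparrow\infty$, the averages of $\nabla\phi$ vanish by the mean ergodic theorem. Those of
$\nabla\phi^L$ vanish uniformly in $L\ge R$ by Lemma~\ref{lem:Schur} and Proposition~\ref{prop:NL}.
Hence $\lim_R\limsup_L\E[\fint_{B_R}|\zeta-\zeta^L|^p]=0$. By \eqref{e.mon} and \eqref{e.aL} again,
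\[
\lim_{R\uparrow\infty}\limsup_{L\uparrow\infty}\E\Big[\fint_{B_R}|X-X^L|\Big]=0 .
\]
Each of the fields $X$ and $X^L$ is stationary. For a $1$-Lipschitz function $\Phi$ and $R$ large, we
may therefore average over translations in $B_R$ and obtain
\[
\Big|\E\Big[\Phi\Big(\int g\cdot X\Big)\Big]-\E\Big[\Phi\Big(\int g\cdot X^L\Big)\Big]\Big|
\lesssim\|g\|_{L^1}\,\E\Big[\fint_{B_{2R}}|X-X^L|\Big].
\]
The left-hand side does not depend on $R$, so it tends to $0$ as $L\uparrow\infty$. The same argument
applies to $\E[\Phi(X(0))]$, and in particular to $\E[X]$.
\end{proof}

\end{document}
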